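# Rieffel deformation of group coactions by cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasprzak proved that a continuous coaction of a locally compact group on a C\*-algebra $B$ deforms to a continuous coaction of the Rieffel-deformed quantum group on $B^\Psi$. We give a short proof. The required density condition becomes the undeformed one after multiplication by a group algebra, and an elementary lemma allows this factor to be cancelled. That the coaction has the correct range then follows at once. Beyond standard facts on crossed products, we use only Plancherel's theorem and Landstad's theorem, which is already needed to define $B^\Psi$.

## 1. Introduction

Let $G$ be a locally compact group, $\Gamma$ a closed abelian subgroup, and $\Psi$ a continuous 2-cocycle on $\hat\Gamma$. Rieffel deformation [R], in the form given in [K1], produces a quantum group $\mathbb G^\Psi=(A,\Delta^\Psi)$. It also deforms each C\*-algebra $B$ with a continuous $G$-action to a C\*-algebra $B^\Psi$. The main theorem of [K2] says that $\mathbb G^\Psi$ coacts continuously on $B^\Psi$, and that this coaction determines the original one.

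**Previous proofs.** Várilly [Var] treated homogeneous spaces $K\backslash G$ with $G$ compact and $\Gamma\subset K$.

The general theorem is due to Kasprzak [K2, Section 4, Theorems 4.3 and 4.4]. He factors the coaction through an auxiliary C\*-algebra $D$, deforms $D$ in two ways, and compares the results. This requires:

- an untwisting isomorphism for $\Gamma^2$-actions that are trivial on the diagonal [K2, Lemma 3.1];
- deformation in stages, through a Fubini theorem for unbounded averaging maps [K2, Lemma 3.2];
- compatibility of deformation with products of subalgebras [K2, Lemma 3.4];
- functoriality of deformation [K1, Section 3.2] and its compatibility with tensor products.

There are also two later, more general theories. Neshveyev and Tuset [NT] deform by arbitrary dual cocycles and obtain an action of the twisted quantum group under a regularity hypothesis, building on [DC] and [BSV]. Baaj and Crespo [BC] transport continuous actions between monoidally equivalent regular quantum groups, using measured quantum groupoids. To deduce Kasprzak's theorem from either, one must also verify regularity and identify the resulting algebra and coaction with his.

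**What is new.** We prove the full theorem, for the same coaction, without any of these ingredients. The simplification comes from reversing the order of the argument. We prove the density condition first, as an equality of linear subspaces, before knowing that the coaction takes values in $M(B^\Psi\otimes A)$. Thus no intermediate algebra has to be deformed, and no morphisms between such deformations have to be constructed. We use no averaging maps, multiplicative unitaries or quantum Haar weights.

The formula for the coaction and the idea of bringing in $C_0(\Gamma\backslash G)$ are Kasprzak's. Our one lemma is a variant of [K1, Lemma 2.6]. We prove it directly by the slice-map method of Vaes [V, Theorem 6.7]. The quantum Minkowski space example of [K2] is not treated here.

## 2. Definitions and statement

Square brackets denote closed linear span, and $\otimes$ is the minimal tensor product. $\operatorname{Mor}(S,T)$ is the set of nondegenerate \*-homomorphisms $S\to M(T)$, always extended to $M(S)$. If $S\subset M(T)$ is a nondegenerate C\*-subalgebra, we identify $M(S)$ with the idealizer of $S$ in $M(T)$. No separability is assumed.

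### Landstad algebras

Let $\Lambda$ be a locally compact abelian group. A *$\Lambda$-product* $(S,\kappa,\theta)$ consists of a C\*-algebra $S$, a strictly continuous unitary representation $\kappa:\Lambda\to M(S)$, and a continuous action $\theta$ of $\hat\Lambda$ on $S$ such that $\theta_u(\kappa_s)=\langle u,s\rangle\kappa_s$. Put
$$\kappa(k)=\int k(s)\kappa_s\,ds,\qquad C_\kappa=[\kappa(k):k\in C_c(\Lambda)].$$
The *Landstad algebra* $L$ consists of the $\theta$-fixed $m\in M(S)$ such that $s\mapsto\kappa_sm\kappa_s^*$ is norm continuous and $mC_\kappa\cup C_\kappa m\subset S$.

**Landstad's theorem** ([L]; [P, Theorem 7.8.8]). *$L$ is an $\operatorname{Ad}\kappa$-invariant C\*-algebra, and canonically $S=L\rtimes_{\operatorname{Ad}\kappa}\Lambda$. In particular $[LC_\kappa]=S$. The Landstad algebra of a crossed product with its dual action is the original algebra.*

### The deformed algebras

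The function $\Psi:\hat\Gamma^2\to\mathbb T$ is continuous and satisfies
$$\Psi(p,q)\Psi(p+q,s)=\Psi(p,q+s)\Psi(q,s).\tag{1}$$
The same holds for $\tilde\Psi(p,q)=\overline{\Psi(-p,-q)}$.

Let $\Delta_B\in\operatorname{Mor}(B,B\otimes C_0(G))$ be a continuous right coaction. With $\Delta(f)(g,h)=f(gh)$, this means
$$(\Delta_B\otimes\mathrm{id})\Delta_B=(\mathrm{id}\otimes\Delta)\Delta_B,\qquad[\Delta_B(B)(1\otimes C_0(G))]=B\otimes C_0(G).\tag{2}$$
Equivalently, $\Delta_B(b)(g)=\beta_g(b)$ for a continuous action $\beta$ of $G$ on $B$.

Form the crossed products
$$P=B\rtimes\Gamma,\qquad Q=C_0(G)\rtimes\Gamma^2.$$
Their canonical unitaries $\lambda_\gamma\in M(P)$ and $\ell_\gamma,r_\gamma\in M(Q)$ satisfy
$$\lambda_\gamma b\lambda_\gamma^*=\beta_\gamma(b),\qquad \ell_\gamma f\ell_\gamma^*=f(\gamma^{-1}\,\cdot\,),\qquad r_\gamma fr_\gamma^*=f(\,\cdot\,\gamma).$$
We regard $M(P)$ and $M(Q)$ as commuting subalgebras of $M(P\otimes Q)$, and usually omit "$\otimes1$" and "$1\otimes$".

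The commuting representations $\lambda,\ell,r$ give a functional calculus $h\mapsto h(x,y,z)$ on $C_b(\hat\Gamma^3)=M(C^*(\Gamma^3))$, in which
$$\lambda_\gamma=\langle x,\gamma\rangle,\qquad\ell_\gamma=\langle y,\gamma\rangle,\qquad r_\gamma=\langle z,\gamma\rangle.$$
The three dual actions $\tau^\lambda,\tau^\ell,\tau^r$ of $\hat\Gamma$ fix $B$ and $C_0(G)$, and translate $x,y,z$ respectively. Their twisted versions are
$$\theta^\lambda_u=\operatorname{Ad}\overline{\Psi(x,u)}\circ\tau^\lambda_u,\qquad
\theta^\ell_u=\operatorname{Ad}\overline{\tilde\Psi(y,u)}\circ\tau^\ell_u,\qquad
\theta^r_u=\operatorname{Ad}\overline{\Psi(z,u)}\circ\tau^r_u.$$
By (1), these are again continuous actions. They commute, and they agree with the untwisted actions on functions of $x,y,z$.

By definition, $B^\Psi$ is the Landstad algebra of $(P,\lambda,\theta^\lambda)$, and $A=C_0(G)^{\tilde\Psi\otimes\Psi}$ is that of the $\Gamma^2$-product $(Q,(\ell,r),(\theta^\ell,\theta^r))$. Hence
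$$[B^\Psi C_\lambda]=P=[BC_\lambda],\qquad[AC_\ell C_r]=Q=[C_0(G)C_\ell C_r].\tag{3}$$

### The deformed maps

Put
$$\Upsilon=\Upsilon(x,y)=\overline{\Psi(x,-x-y)}.$$
The pair $(\Delta_B,r)$ is covariant, since $r_\gamma\Delta_B(b)r_\gamma^*=\Delta_B(\beta_\gamma(b))$. Conjugating its integrated form by $\Upsilon$ gives $\delta\in\operatorname{Mor}(P,P\otimes Q)$ with
$$\delta(b)=\Upsilon\Delta_B(b)\Upsilon^*\quad(b\in B),\qquad\delta(\lambda_\gamma)=r_\gamma.$$
Checking on generators gives $\tau^r_u\delta=\delta\tau^\lambda_u$. Since $\delta(h(x))=h(z)$, it follows that
$$\theta^r_u\circ\delta=\delta\circ\theta^\lambda_u,\qquad\operatorname{Ad}r_\gamma\circ\delta=\delta\circ\operatorname{Ad}\lambda_\gamma.\tag{4}$$

In the same way, define $\Delta^\Psi\in\operatorname{Mor}(Q,Q\otimes Q)$ by
$$\Delta^\Psi(f)=\Upsilon(z,y')\Delta(f)\Upsilon(z,y')^*,\qquad\Delta^\Psi(\ell_\gamma)=\ell_\gamma\otimes1,\qquad\Delta^\Psi(r_\gamma)=1\otimes r_\gamma,$$
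where the prime refers to the second copy of $Q$. Its restriction to $A$ is the comultiplication of $\mathbb G^\Psi$. That this restriction lies in $\operatorname{Mor}(A,A\otimes A)$ is part of the setting of [K2], but we also reprove it in Section 5.

**Theorem** (Kasprzak).

1. *The map $\delta$ restricts to a morphism $\Delta_B^\Psi\in\operatorname{Mor}(B^\Psi,B^\Psi\otimes A)$, and*
$$[(1\otimes A)\Delta_B^\Psi(B^\Psi)]=B^\Psi\otimes A.$$
2. *We have $(\Delta_B^\Psi\otimes\mathrm{id})\Delta_B^\Psi=(\mathrm{id}\otimes\Delta^\Psi)\Delta_B^\Psi$. Thus $\Delta_B^\Psi$ is a continuous right coaction of $\mathbb G^\Psi$.*
3. *$\Delta_B^\Psi$ is injective. For fixed $G,\Gamma,\Psi$, the pair $(B^\Psi,\Delta_B^\Psi)$ determines $(B,\Delta_B)$ up to isomorphism.*

## 3. The cancellation lemma

Let $(S,\kappa,\theta)$ be a $\Lambda$-product. Call a closed subspace $V\subset M(S)$ *$\kappa$-stable* if $s\mapsto\kappa_sv\kappa_s^*$ is a norm continuous map into $V$ for every $v\in V$. Call it *$\kappa$-admissible* if, in addition, $\theta$ fixes it pointwise. Both properties clearly pass from $V$ and $W$ to $[VW]$.

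**Lemma.**

(a) *If $V$ is $\kappa$-stable, then $[C_\kappa V]=[VC_\kappa]$.*

(b) *If $V,W$ are $\kappa$-admissible and $[VC_\kappa]=[WC_\kappa]$, then $V=W$.*

*Proof.* (a) We have $\kappa(k)v=\int k(s)(\kappa_sv\kappa_s^*)\kappa_s\,ds$. Approximating $s\mapsto k(s)\kappa_sv\kappa_s^*$ in $L^1(\Lambda,V)$ by sums of elementary tensors gives $\kappa(k)v\in[VC_\kappa]$. The other inclusion is symmetric.

(b) We recover $V$ from $[VC_\kappa]$. Represent $S$ faithfully and nondegenerately on a Hilbert space $H$. Let $m\in M(S)$ act on $L^2(\hat\Lambda,H)$ as multiplication by $u\mapsto\theta_u(m)$. By Plancherel's theorem, this is equivalent to a representation on $L^2(\Lambda,H)$ in which a $\theta$-fixed element $v$ acts as $v\otimes1$ and $\kappa_s$ acts as $\kappa_s\otimes(\text{translation by }s)$. Conjugating by the unitary $\xi(t)\mapsto\kappa_t^*\xi(t)$ gives a representation $\eta$ with
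$$(\eta(v)\xi)(t)=\kappa_t^*v\kappa_t\,\xi(t),\qquad(\eta(\kappa_s)\xi)(t)=\xi(t-s).$$
For $\xi,\zeta\in C_c(\Lambda)$, let $\omega_{\xi,\zeta}=\langle\,\cdot\,\xi,\zeta\rangle$. The bounded linear maps $\sigma_{\xi,\zeta}=(\mathrm{id}\otimes\omega_{\xi,\zeta})\circ\eta$ satisfy
$$\sigma_{\xi,\zeta}(v\,\kappa(k))=\int(k*\xi)(t)\,\overline{\zeta(t)}\;\kappa_t^*v\kappa_t\,dt\qquad(v\in V,\ k\in C_c(\Lambda)).$$
The integral lies in $V$. It tends to $v$ if $\zeta=1$ near $0$ and $k,\xi$ are probability densities whose supports shrink to $0$. Thus $V$ is the closed span of the images of $[VC_\kappa]$ under the maps $\sigma_{\xi,\zeta}$, and these maps do not depend on $V$. ∎

Below, each of $\lambda,\ell,r$ is always paired with its *twisted* dual action. Thus $B^\Psi$ is $\lambda$-admissible and $A$ is $(\ell,r)$-admissible.

## 4. Proof of the theorem

### Part 1

Put
$$N=[AC_r]=[C_rA],\qquad E=[\delta(B)N].$$
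The space $N$ is $(\lambda,\ell)$-admissible, and $[NC_\ell]=Q$ by (3). Steps 1 and 2 show that $E$ is also $(\lambda,\ell)$-admissible. Steps 3 and 4 are cancellations.

**Step 1. $E$ is fixed pointwise by $\theta^\lambda$ and $\theta^\ell$.**

It suffices to consider $\delta(b)$ for $b\in B$. Since $\beta_\gamma\beta_{\gamma^{-1}g}=\beta_g$, the element $\Delta_B(b)$ commutes with every $\lambda_\gamma\ell_\gamma$. It therefore commutes with every bounded continuous function of $t=-x-y$. It is also fixed by $\tau^\lambda$ and $\tau^\ell$. Hence $\theta^\lambda_u(\delta(b))$ and $\theta^\ell_u(\delta(b))$ are the conjugates of $\Delta_B(b)$ by, respectively,
$$\overline{\Psi(x,u)}\;\overline{\Psi(x+u,t-u)}=\Upsilon\,\overline{\Psi(u,t-u)},$$
$$\Psi(-y,-u)\,\overline{\Psi(x,t-u)}=\Upsilon\,\Psi(t,-u).$$
These two equalities are (1) at $(x,u,t-u)$ and at $(x,t,-u)$. In each case the last factor commutes with $\Delta_B(b)$, so both conjugates equal $\delta(b)$.

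**Step 2. $E$ is $(\lambda,\ell)$-stable.**

Let $I=C_0(\Gamma\backslash G)\subset C_b(G)\subset M(Q)$. Its elements commute with $\lambda$ and $\ell$ and are fixed by $\tau^\ell$. So $I$ commutes with $\Upsilon$ and is $\ell$-admissible. Since $[IC_0(G)]=C_0(G)$, we have $[INC_\ell]=[IQ]=Q=[NC_\ell]$. The Lemma gives $[IN]=N$. Consequently
$$E=[\Upsilon D\Upsilon^*N],\qquad\text{where }D=[\Delta_B(B)I].$$
Now $\Upsilon$ commutes with $\lambda$ and $\ell$, and $D$ commutes with every $\lambda_\gamma\ell_\gamma$. So it suffices to show that $D$ is $\lambda$-stable.

Define an isometry
$$J:B\otimes I=C_0(\Gamma\backslash G,B)\to C_b(G,B),\qquad(JF)(g)=\beta_g(F(\Gamma g)).$$
It sends $b\otimes c$ to $\Delta_B(b)c$, so its range is $D$. For $c\in C_c(\Gamma\backslash G)$,
$$\lambda_\gamma\,\Delta_B(b)c\,\lambda_\gamma^*=JF_\gamma,\qquad F_\gamma(\Gamma g)=c(\Gamma g)\,\beta_{g^{-1}\gamma g}(b).$$
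The function $F_\gamma$ is well defined because $\Gamma$ is abelian. It is jointly continuous in $(\gamma,\Gamma g)$ and vanishes off the compact set $\operatorname{supp}c$. Hence $\gamma\mapsto F_\gamma$ is a norm continuous map into $C_0(\Gamma\backslash G,B)$, as required.

**Step 3. Cancel $C_\lambda C_\ell$.**

The unitary $\Upsilon$ is a multiplier of both $C_\lambda\otimes Q$ and $P\otimes Q$. By (2) and (3),
$$\begin{aligned}[EC_\lambda C_\ell]&=\Upsilon\,[\Delta_B(B)\,\Upsilon^*(C_\lambda\otimes Q)]\\
&=\Upsilon\,[\Delta_B(B)\,C_0(G)\,C_\lambda C_\ell C_r]\\
&=\Upsilon\,[B\,C_0(G)\,C_\lambda C_\ell C_r]\\
&=P\otimes Q=[B^\Psi N\,C_\lambda C_\ell].\end{aligned}$$
Both $E$ and $[B^\Psi N]$ are $(\lambda,\ell)$-admissible. The Lemma, with $\Lambda=\Gamma^2$, gives $E=[B^\Psi N]$.

**Step 4. Cancel $C_r$.**

Using $[AC_r]=[C_rA]$, $\delta(C_\lambda)=C_r$, (3) and Step 3, we obtain
$$[\delta(B^\Psi)A\,C_r]=[\delta(B^\Psi C_\lambda)A]=[\delta(BC_\lambda)A]=E=[B^\Psi A\,C_r].$$
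The space $[\delta(B^\Psi)A]$ is $r$-admissible by (4). The space $[B^\Psi A]=B^\Psi\otimes A$ is also $r$-admissible. The Lemma gives
$$[\delta(B^\Psi)(1\otimes A)]=B^\Psi\otimes A.\tag{5}$$

The adjoint of (5) is the required density condition. Multiplying (5) on the left by $\delta(B^\Psi)$ gives
$$[\delta(B^\Psi)(B^\Psi\otimes A)]=B^\Psi\otimes A.$$
By (3), $B^\Psi\otimes A$ is nondegenerate in $M(P\otimes Q)$. So the last equality and its adjoint say exactly that $\delta|_{B^\Psi}\in\operatorname{Mor}(B^\Psi,B^\Psi\otimes A)$. ∎

### Part 2

As in [K2], we compare $(\delta\otimes\mathrm{id})\delta$ and $(\mathrm{id}\otimes\Delta^\Psi)\delta$ on the generators of $P$. Both send $\lambda_\gamma$ to $1\otimes1\otimes r_\gamma$. Moreover,
$$(\delta\otimes\mathrm{id})(\Upsilon)=\Upsilon(z,y'),\qquad(\mathrm{id}\otimes\Delta^\Psi)(\Upsilon)=\Upsilon(x,y).$$
So both send $b\in B$ to the conjugate by $\Upsilon(x,y)\Upsilon(z,y')$ of
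$$(\Delta_B\otimes\mathrm{id})\Delta_B(b)=(\mathrm{id}\otimes\Delta)\Delta_B(b).$$
Hence they agree on $M(P)$, and in particular on $B^\Psi$. By uniqueness of the extension of a morphism to multipliers, the maps $\delta\otimes\mathrm{id}$ and $\mathrm{id}\otimes\Delta^\Psi$ restrict on $M(B^\Psi\otimes A)$ to the maps in the statement. ∎

### Part 3

Let $\eta$ be the representation from the proof of the Lemma, for the $\Gamma$-product $(P\otimes Q,r,\tau^r)$. Then $\eta\circ\operatorname{Ad}\Upsilon^*\circ\delta$ is the regular representation of $P$ induced from the faithful representation $\Delta_B$ of $B$. It is faithful because $\Gamma$ is amenable. So $\delta$ is injective on $P$, and hence on $M(P)$.

Now let $\varphi:B_1^\Psi\to B_2^\Psi$ be an isomorphism intertwining two deformed coactions. By the second identity in (4) and injectivity, $\varphi$ intertwines the actions $\operatorname{Ad}\lambda$. By Landstad's theorem it extends to an isomorphism
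$$P_1=B_1^\Psi\rtimes\Gamma\longrightarrow B_2^\Psi\rtimes\Gamma=P_2$$
that preserves each $\lambda_\gamma$. The extension intertwines $\theta^\lambda$ and $\delta$, as one checks on $B_1^\Psi$ and on $\lambda_\gamma$.

Since it preserves functions of $x$, it also intertwines
$$\tau^\lambda_u=\operatorname{Ad}\Psi(x,u)\circ\theta^\lambda_u\qquad\text{and}\qquad\operatorname{Ad}\Upsilon^*\circ\delta.$$
The Landstad algebra of $(P_i,\lambda,\tau^\lambda)$ is $B_i$, and $\operatorname{Ad}\Upsilon^*\circ\delta$ restricts to $\Delta_{B_i}$ on it. Thus the extension restricts to an isomorphism $(B_1,\Delta_{B_1})\cong(B_2,\Delta_{B_2})$. ∎

## 5. Two by-products

**The comultiplication.** Part 1 did not use $\Delta^\Psi$, and it implies that $\Delta^\Psi|_A\in\operatorname{Mor}(A,A\otimes A)$.

To see this, take $B=C_0(G)\rtimes_\ell\Gamma$, with $G$ acting by right translations. Then $P=Q$, the role of $\lambda$ is played by $r$, and $\delta=\Delta^\Psi$. Cancelling $C_r$ in $[B^\Psi C_r]=Q=[AC_\ell C_r]$ gives $B^\Psi=[AC_\ell]$. So (5) reads
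$$[\Delta^\Psi(A)(1\otimes A)(C_\ell\otimes1)]=[(A\otimes A)(C_\ell\otimes1)].$$
As in (4), $\Delta^\Psi$ intertwines $\theta^\ell$ with $\theta^\ell\otimes\mathrm{id}$, and $\operatorname{Ad}\ell$ with $\operatorname{Ad}(\ell\otimes1)$. We may therefore cancel $C_\ell\otimes1$, obtaining
$$[\Delta^\Psi(A)(1\otimes A)]=A\otimes A.$$
The claim follows as at the end of Step 4. Part 2, for this $B$, gives coassociativity. Thus no result about $\mathbb G^\Psi$ needs to be assumed. For its Haar weights, which play no role here, see [K1], [DC] and [SV].

**Homomorphisms in place of subgroups.** The example in [K2] uses a continuous homomorphism $j:\Gamma\to G$ that is not an embedding. The corresponding extension of the theorem is stated there without proof. Our argument covers it: let $\Gamma$ act through $j$, and in Step 2 replace $\Gamma\backslash G$ by $\overline{j(\Gamma)}\backslash G$. The subgroup $\overline{j(\Gamma)}$ is closed and abelian, and nothing else changes.

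## References

Numbered statements in [K1] and [K2] refer to the arXiv versions.

[BC] S. Baaj, J. Crespo, *Équivalence monoïdale de groupes quantiques et K-théorie bivariante*, arXiv:1507.06808.

[BSV] S. Baaj, G. Skandalis, S. Vaes, *Non-semi-regular quantum groups coming from number theory*, Comm. Math. Phys. 235 (2003), 139–167.

[DC] K. De Commer, *Galois objects and cocycle twisting for locally compact quantum groups*, J. Operator Theory 66 (2011).

[K1] P. Kasprzak, *Rieffel deformation via crossed products*, J. Funct. Anal. 257 (2009); arXiv:math/0606333.

[K2] P. Kasprzak, *Rieffel deformation of group coactions*, Comm. Math. Phys. 300 (2010); arXiv:1006.3416.

[L] M. B. Landstad, *Duality theory for covariant systems*, Trans. Amer. Math. Soc. 248 (1979), 223–267.

[NT] S. Neshveyev, L. Tuset, *Deformation of C\*-algebras by cocycles on locally compact quantum groups*, Adv. Math. 254 (2014); arXiv:1301.4897.

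[P] G. K. Pedersen, *C\*-Algebras and Their Automorphism Groups*, Academic Press, 1979.

[R] M. A. Rieffel, *Non-compact quantum groups associated with abelian subgroups*, Comm. Math. Phys. 171 (1995), 181–201.

[SV] A. Skalski, A. Viselter, *Convolution semigroups on Rieffel deformations of locally compact quantum groups*, arXiv:2311.04630.

[V] S. Vaes, *A new approach to induction and imprimitivity results*, J. Funct. Anal. 229 (2005); arXiv:math/0407525.

[Var] J. C. Várilly, *Quantum symmetry groups of noncommutative spheres*, Comm. Math. Phys. 221 (2001).
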